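\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ot}{\otimes}
\newcommand{\tri}{\triangleright}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
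\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Finite braid images and Hurwitz actions]{Finite braid group images and Hurwitz actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rowell proved that the braid groups have finite image in the $(3,6)$-quotients of the Hecke algebras, and Green and Nikshych extended this to all weakly group-theoretical braided fusion categories. We show that each such category has a single finite group $\Gamma$ such that, for every $n$, all of its representations of the $n$-strand braid group factor through the Hurwitz action on $\Gamma^n$. For the $(3,6)$-quotients we also find the exact kernel and image.
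\end{abstract}
\maketitle

\section{Introduction}

Representations of the braid groups $\B_n$ with finite image appear in the work of Jones \cite{J} on Temperley-Lieb algebras, and in that of Goldschmidt and Jones \cite{GJ}, who composed Burau representations over finite fields with Weil representations. Using a quaternionic construction of Goldschmidt and Jones, Rowell \cite{R} proved that the image of $\B_n$ in the Hecke algebra quotient $\mH_n(3,6)$ is finite. These representations come from the modular category $\CC(\mathfrak{sl}_3,6)$.

Rowell's theorem is a case of the property F conjecture \cite{NR}, according to which a braided fusion category has finite braid group images exactly when it is weakly integral. Finiteness was proved for group-theoretical categories in \cite{ERW} and for $SO(N)_2$ in \cite{RW}. Green and Nikshych \cite{GN} proved it for all \emph{weakly group-theoretical} categories, those Morita equivalent to a nilpotent fusion category. This class contains $\CC(\mathfrak{sl}_3,6)$ and every other known weakly integral example \cite{ENO2}. Recently Li and Ruan \cite{LiR1} extended finiteness to mapping class groups, and weak integrality was deduced from property F under pivotality hypotheses in \cite{ABCPT,LiR2}.

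In this paper we ask what the kernels are. The most elementary finite quotients of $\B_n$ come from its Hurwitz action on $n$-tuples in a finite group $\Gamma$. We prove that they account for all of the examples above: \emph{for each weakly group-theoretical braided fusion category $\CC$ there is one finite group $\Gamma$ such that, for all $n$, a braid acting trivially on $\Gamma^n$ acts trivially on every $n$-fold tensor product in $\CC$} (Theorem \ref{main}). This implies the finiteness theorems of \cite{R} and \cite{GN}. For $\mH_n(3,6)$ we show that the kernel consists exactly of the braids of even length that fix all $n$-tuples in a conjugacy class of $3$-cycles in $\mathfrak{A}_4$. We also identify the image, which was left undetermined in \cite{R} (Theorem \ref{quatthm}).

Theorem \ref{main} is a non-abelian analogue of the congruence kernel theorem of Ng and Schauenburg \cite{NS}; a different analogue, for $\B_3$, is studied in \cite{RiW}. For a \emph{fixed} $n$, a suitable $\Gamma$ exists by \cite{GN} and the congruence subgroup property of $\B_n$ \cite{DDH,Mc}. What is new is that $\Gamma$ is independent of $n$. From \cite{GN} we take the reduction to crossed categories, which rests on a theorem of Natale \cite{Na}, and the use of fiber products. That method controls the action on each homogeneous block up to a root of unity. Most of our work goes into removing these roots of unity, uniformly in $n$. For this we use twisted group algebras as in \cite{GJ,R}, together with a general lemma on characters of colored braids.

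Section \ref{racks} treats Hurwitz actions and contains that lemma, and Section \ref{crossed} collects facts on crossed categories. The main theorem is proved in Section \ref{uniform}. We return to $\mH_n(3,6)$ in Section \ref{quat}, and Section \ref{disc} describes the limits of our results.

\section{Racks and Hurwitz Actions}\label{racks}

\begin{definition}
A \emph{rack} is a set $S$ with an operation $\tri$ such that each map $y\mapsto x\tri y$ is bijective and $x\tri(y\tri z)=(x\tri y)\tri(x\tri z)$. The \emph{Hurwitz action} of $\B_n$ on $S^n$ is
$$\sigma_i(\ldots,x_i,x_{i+1},\ldots)=(\ldots,x_i\tri x_{i+1},x_i,\ldots).$$
Its kernel is denoted by $\B_n[S]$. A group is a rack with $x\tri y=xyx^{-1}$.
\end{definition}

We call elements of $S$ \emph{colors} and elements of $S^n$ \emph{words}, and we write $\beta\ot\beta'$ for two braids placed side by side. A statement holds \emph{for deep braids} if there is a finite rack $S$ such that it holds for all $n$ and all $\beta\in\B_n[S]$. Taking products of racks, we may impose finitely many such statements at once.

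For fixed $S$ and $k$, the words of length at most $k$ form a finite rack, in which $x_1\cdots x_j$ acts on each letter $y$ of a word by $y\mapsto x_1\tri(\cdots(x_j\tri y))$. Its Hurwitz action is that of cabled braids. Hence, if $\beta$ is deep, every braid obtained from $\beta$ by replacing each strand by at most $k$ parallel strands acts trivially on words in $S$.

Let $\beta$ be a pure braid, and color its strands initially by the generators $z_1,\ldots,z_n$ of the free group $F_n$. Whenever the $i$th strand passes under a strand of color $z$, its color is conjugated by $z^{\pm1}$. The product $w_i\in F_n$ of these elements is the $i$th \emph{longitude} of $\beta$. The exponent sum of $z_j$ in $w_i$ is $0$ for $j=i$, and is the linking number of the two strands otherwise. In any rack,
\begin{equation}\label{long}
\beta(x_1,\ldots,x_n)=(w_1x_1,\ldots,w_nx_n),\qquad\text{where $z_j$ acts by $y\mapsto x_j\tri y$.}
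\end{equation}
The next lemma is a standard use of the Magnus embedding.

\begin{lemma}\label{magnus}
For every finite group $H$ there is a finite group $\Gamma$ such that, for all $n$, each $\beta\in\B_n[\Gamma]$ is pure and its longitudes are killed by every homomorphism $F_n\to H$. Consequently, for every finite rack $S$ there is a finite group $\Gamma$ with $\B_n[\Gamma]\subset\B_n[S]$ for all $n$.
\end{lemma}

\begin{proof}
Put $H'=H\times\Z/|H|$ and $\Gamma=\F_2[H']\rtimes H'$. Words with exactly one non-identity entry show that $\beta\in\B_n[\Gamma]$ is pure. Fix $i$ and a homomorphism $z_j\mapsto h_j\in H$. Send $z_i$ to $(1,t)\in\Gamma$, where $t=(h_i,1)$, and send $z_j$ to $(0,(h_j,0))$ for $j\ne i$. By (\ref{long}) the image $(v,w)$ of $w_i$ commutes with $(1,t)$, so $v+w=1+tv$ in $\F_2[H']$. Summing the coefficients over $\langle t\rangle$ gives $w\in\langle t\rangle$. The second coordinate of $w$ is $0$, so $w$ is a power of $t^{|H|}=1$. The last assertion follows from (\ref{long}), taking $H$ to be the symmetric group of $S$.
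\end{proof}

\begin{definition}
A \emph{loop} is a pair $(\beta,\bx)\in\B_n\times S^n$ with $\beta\bx=\bx$. A \emph{local character} of $S$ is a function $\ep$ from loops to complex roots of unity such that
\begin{enumerate}
\item[(L1)] $\ep(\beta\beta',\bx)=\ep(\beta,\bx)\ep(\beta',\bx)$,
\item[(L2)] $\ep(\alpha\beta\alpha^{-1},\alpha\bx)=\ep(\beta,\bx)$ for all $\alpha\in\B_n$,
\item[(L3)] $\ep(\beta\ot1,\bx\by)=\ep(\beta,\bx)$ for all words $\by$.
\end{enumerate}
\end{definition}

Passing the strands of $\by$ under those of $\bx$ carries $\by\bx$ to a word $\bx\by'$ and conjugates $1\ot\beta$ to $\beta\ot1$. So we also have $\ep(1\ot\beta,\by\bx)=\ep(\beta,\bx)$.

\begin{lemma}\label{local}
If $\ep$ is a local character of a finite rack $S$, then $\ep(\beta,\bx)=1$ for deep $\beta$ and all $\bx$.
\end{lemma}

The proof writes $\ep$ as a product over crossings, as for cocycles on the extended rack spaces of \cite{FRS}. It then forms a rack extension of the kind studied in \cite{AG}.

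\begin{proof}
The braid orbits of words form a monoid $M$, generated by $S$ subject to $xy=(x\tri y)x$. Let $\Lambda$ be the group with the same presentation. It acts on $S$, and $\la x\la^{-1}=\la(x)$ in $\Lambda$. So the kernel $Z$ of this action is central, of finite index and finitely generated. Choose $r\geq1$ such that $x^r$ acts trivially for all $x\in S$. Then each $x^r$ is central in $M$, and $\Lambda$ is obtained from $M$ by inverting $z=\prod_{x\in S}x^r$.

For each $m\in M$ choose a word $\widehat m$ in that orbit. For each $x\in S$ choose a braid $\alpha(m,x)$ carrying $\widehat mx$ to $\widehat{mx}$. Applying these one letter at a time, from left to right, gives for each word $\bx$ a braid $\alpha(m,\bx)$ carrying $\widehat m\bx$ to $\widehat{m\bx}$. For arbitrary $(\beta,\bx)\in\B_n\times S^n$ put
$$c(m;\beta,\bx)=\ep\bigl(\alpha(m,\beta\bx)(1\ot\beta)\alpha(m,\bx)^{-1},\ \widehat{m\bx}\bigr).$$
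Then $c(m;\beta\beta',\bx)=c(m;\beta,\beta'\bx)\,c(m;\beta',\bx)$, and $c(m;\beta,\bx)=\ep(\beta,\bx)$ for loops. Moreover
\begin{equation}\label{crossing}
c(m;\sigma_i,\bx)=c(mx_1\cdots x_{i-1};\sigma_1,x_ix_{i+1}).
\end{equation}
Indeed, $\alpha(m,\bx)$ and $\alpha(m,\sigma_i\bx)$ have the same factors for the first $i-1$ letters, and these commute with the crossing. They also have the same factors for the last $n-i-1$ letters, and these are removed by (L2) and (L3).

Let $P$ be the free $\Z[\Lambda]$-module on symbols $[x,y]$, for $x,y\in S$. For $w$ in the free group on the $\sigma_i$ define $s(w,\bx)\in P$ by
$$s(\sigma_i,\bx)=x_1\cdots x_{i-1}[x_i,x_{i+1}],\qquad s(ww',\bx)=s(w,w'\bx)+s(w',\bx).$$
Fix a non-principal ultrafilter on $\mathbb N$. Define a homomorphism $f$ from the additive group $P$ to the unit circle by
$$f(\la[x,y])=\lim_j c(z^{j-k}m;\sigma_1,xy),\qquad \la=z^{-k}m,$$
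the limit being taken along the ultrafilter. Two expressions for $\la$ give the same element $z^{j-k}m\in M$ for large $j$, so $f$ is well defined. By (\ref{crossing}),
$$f(\la s(w,\bx))=\ep(w,\bx)\qquad\text{whenever $w\bx=\bx$ and $\la\in\Lambda$.}$$

Let $\Pi$ be the submodule generated by the $s(w,\bx)$ with $w\bx=\bx$. Since $f|_\Pi$ is $\Lambda$-invariant, its kernel $\Pi_0$ is a submodule. Finitely generated modules over the finitely generated commutative ring $\Z[Z]$ are Noetherian and residually finite. The same then holds over $\Z[\Lambda]$, as $Z$ has finite index. Thus $\Pi/\Pi_0\cong f(\Pi)$ is generated by finitely many roots of unity, so it is finite, and it injects into some finite quotient module $\bar P$ of $P/\Pi_0$.

On $S'=S\times\bar P$ define
$$(x,u)\tri(y,v)=\bigl(x\tri y,\ xv+u-(x\tri y)u+[x,y]\bigr),$$
which is bijective in $(y,v)$. Let each $\sigma_i$ act on words in $S'$ by the Hurwitz formula. For $\xi=((x_i,u_i))_i$ put $\Phi(\xi)=\sum_ix_1\cdots x_{i-1}u_i$. The relation $(x\tri y)x=xy$ gives
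\begin{equation}\label{charge}
\Phi(w\xi)=\Phi(\xi)+s(w,\bx)\quad\text{in $\bar P$}
\end{equation}
for $w=\sigma_i$, and hence for all $w$. For a word $\xi$ of length $3$, the words $\sigma_1\sigma_2\sigma_1\xi$ and $\sigma_2\sigma_1\sigma_2\xi$ can differ only in the $\bar P$-component of their first letter. They have the same $\Phi$, because $s(w,\bx)\in\Pi_0$ when $w$ represents the trivial braid. So they are equal, and $S'$ is a finite rack. If $w$ represents $\beta\in\B_n[S']$, then $w\bx=\bx$, and $s(w,\bx)\in\Pi_0$ by (\ref{charge}). Hence $\ep(\beta,\bx)=1$.
\end{proof}

\section{Crossed Categories}\label{crossed}

All categories are over $\C$. We refer to \cite{EGNO} and \cite[Section 3]{GN} for the definitions. A \emph{metric group} is a finite abelian group $A$ with a quadratic form $\theta:A\to\C^\times$ whose bicharacter $\langle x,y\rangle=\theta(x+y)/\theta(x)\theta(y)$ is non-degenerate. It determines a pointed braided category $\CC(A,\theta)$ with simple objects $\delta_x$, $x\in A$. We write $A^-$ for $(A,\theta^{-1})$. A subgroup $I$ is \emph{isotropic} if $\theta|_I=1$, and \emph{Lagrangian} if also $I=I^\perp$.

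Let a finite group $G$ act on $A$ by isometries. An \emph{extension of $A$ over $G$} is a faithfully graded braided $G$-crossed fusion category $\D=\bigoplus_g\D_g$ with $\D_e=\CC(A,\theta)$, inducing the given action on $A$. Its crossed braiding is $c_{X,Y}:X\ot Y\to g(Y)\ot X$ for $X\in\D_g$. By \cite{Ga} we may take the tensor product and the action of $G$ to be strict. Extensions can be pulled back along homomorphisms $G'\to G$. The fiber product $\D\boxtimes_G\D'=\bigoplus_g\D_g\boxtimes\D'_g$ of extensions of $A$ and $A'$ is an extension of $A\oplus A'$. A \emph{cover} of $G$ is a surjection onto $G$ from a finite group. We need the following facts.

\begin{enumerate}
\item[(F1)] The center of a weakly group-theoretical fusion category is braided equivalent to the equivariantization $\D^G$ of an extension of a metric group \cite[Proposition 3.10]{GN}.
\item[(F2)] If $A$ has an invariant Lagrangian subgroup, then $\D^G$ is braided equivalent to a twisted double $(\Vect_H^\om)^H$. The crossed structure on $\Vect_H^\om$ is unique up to equivalence \cite[Lemma 6.3 and Proposition 3.6]{GN}.
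\item[(F3)] A cohomology class of $G$ of degree at least $2$, with coefficients in a finite module or in $\C^\times$, vanishes on some cover. This holds because $\C^\times$ may be replaced by its torsion subgroup, and free profinite groups have cohomological dimension $1$.
\item[(F4)] An extension of $A$ exists over some cover of $G$. Indeed, by \cite[Theorems 1.3 and 7.12]{ENO1} the obstructions are a class in $H^3(G,A)$ and then a class in $H^4(G,\C^\times)$. Both are natural in $G$, so (F3) applies.
\end{enumerate}

For homogeneous objects $X_i\in\D_{g_i}$, a pure braid $\beta$ gives a natural isomorphism
$$\beta_\D:X_1\ot\cdots\ot X_n\to w_1(X_1)\ot\cdots\ot w_n(X_n),$$
where the longitudes are evaluated at $z_j=g_j$. For deep $\beta$ these values are trivial by Lemma \ref{magnus}, so $\beta_\D$ is an automorphism. We call $\D$ \emph{Hurwitz} if $\beta_\D=\id$ for deep $\beta$. This property is preserved by pullback, and it descends along covers.

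The braiding of $\D^G$ is the crossed braiding followed by the equivariant structure maps. By naturality these maps can be collected at the end of each strand, where they compose to the structure map of the longitude. So a deep braid acts on a tensor product in $\D^G$ as the direct sum of the maps $\beta_\D$ on its homogeneous pieces. Every object of $\D$ is a summand of an equivariant one. Hence
\begin{equation}\label{equiv}
\text{$\D$ is Hurwitz if and only if deep braids act trivially in $\D^G$.}
\end{equation}
Finally, $\beta_{\D\boxtimes_G\D'}=\beta_\D\boxtimes\beta_{\D'}$. Therefore
\begin{equation}\label{twothree}
\text{if two of $\D$, $\D'$, $\D\boxtimes_G\D'$ are Hurwitz, so is the third.}
\end{equation}

\section{A Uniform Congruence Theorem}\label{uniform}

\begin{theorem}\label{main}
Let $\CC$ be a weakly group-theoretical braided fusion category. There is a finite group $\Gamma$ such that, for all $n$ and all objects $X_1,\ldots,X_n$ of $\CC$, every braid in $\B_n[\Gamma]$ is pure and acts as the identity on $X_1\ot\cdots\ot X_n$. In particular, every representation $\B_n\to\Aut(X^{\ot n})$ factors through the permutation group induced by $\B_n$ on $\Gamma^n$.
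\end{theorem}

We first reduce to extensions of a hyperbolic space over $\F_p$ (Lemmas \ref{good} and \ref{reduce}). There the braids act on twisted group algebras (Lemmas \ref{algebra} and \ref{colors}). We compare this action with a normalized Weil representation (Lemma \ref{weil}) and find that the ratio is a local character (Lemma \ref{hyperbolic}).

\subsection{Reduction to hyperbolic spaces}
Call a metric group with a $G$-action \emph{good} if all of its extensions, over all covers of $G$, are Hurwitz.

\begin{lemma}\label{good}
\begin{enumerate}
\item[(a)] If $A$ has an invariant Lagrangian subgroup, it is good.
\item[(b)] If one extension of $A$ over one cover is Hurwitz, then $A$ is good.
\item[(c)] If two of $A$, $A'$, $A\oplus A'$ are good, so is the third.
\item[(d)] If $G$ acts trivially, then $A$ is good.
\item[(e)] If $I\subset A$ is invariant and isotropic, then $A$ is good if and only if $I^\perp/I$ is.
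\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (F2) and (\ref{equiv}) it suffices to show that $\Vect_H^\om$ is Hurwitz. On a cover of $H$ we may take $\om=1$, and then the crossed braidings are identities.

(b) Let $\D$ be Hurwitz and let $\D'$ be another extension of $A$. Pass to a common cover over which $A^-$ has an extension $\D''$. The diagonal of $A\oplus A^-$ is Lagrangian, so $\D\boxtimes_G\D''$ and $\D'\boxtimes_G\D''$ are Hurwitz. Now apply (\ref{twothree}) twice.

(c) This follows from (b), (F4) and (\ref{twothree}).

(d) In the extension $\CC(A,\theta)\boxtimes\Vect_G$ a pure braid acts by the scalars $\prod_{i<j}\langle x_i,x_j\rangle^{l_{ij}}$, where the $l_{ij}$ are its linking numbers. For deep braids these are divisible by $|A|$, by Lemma \ref{magnus}.

(e) Put $A'=I^\perp/I$. The graph of $I^\perp\to A'$ is an invariant Lagrangian subgroup of $A\oplus A'^-$, and the diagonal is one of $A'\oplus A'^-$. Apply (a) and (c).
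\end{proof}

For a prime $p$ put $\zeta=e^{2\pi\im/p}$. On a free module of rank $2d$ over any commutative ring, put
$$B(a,b)=\sum_{i=1}^da_ib_{d+i},\qquad N(a)=B(a,a),\qquad(a,b)=B(a,b)+B(b,a).$$
The \emph{hyperbolic space} is the metric group $(\F_p^{2d},\zeta^N)$.

\begin{lemma}\label{reduce}
Suppose that for all $p$ and all $d\geq3$ the hyperbolic space is good for the action of its full orthogonal group. Then every metric group with a $G$-action is good.
\end{lemma}

\begin{proof}
By Lemma \ref{good} we may assume that $A$ is a $p$-group. We may also add summands with trivial action and replace $A$ by $I^\perp/I$ at will. If $A$ has exponent $p^k$, then $p^{k-1}A$ is isotropic when $p$ is odd and $k\geq2$, and when $p=2$ and $k\geq3$. So we may assume $pA=0$ for $p$ odd, and $4A=0$ for $p=2$.

Let $p=2$. Then $\theta^4$ is an invariant character, so $\theta^4=\langle\cdot,c\rangle$ for an invariant element $c$. As $\theta(c)^4=\langle c,c\rangle=\theta(c)^2$, we have $\theta(c)=\pm1$. For $\Z/4$ with $\theta(1)=e^{2\pi\im/8}$ this sign is $-1$. Adding that group if necessary, we may assume $\theta(c)=1$. Passing to $c^\perp/\Z c$ achieves $\theta^4=1$. Now $2A$ is isotropic, and passing to $(2A)^\perp/2A$ achieves $2A=0$. Then $\theta^2=\langle\cdot,c'\rangle$ with $c'$ invariant. After adding at most three copies of $\Z/2$ with $\theta(1)=\im$, we have $\theta(c')=1$. Passing to $c'^\perp/\Z c'$ achieves $\theta^2=1$.

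In all cases $A$ is now a non-degenerate quadratic space over $\F_p$. Adding $A^-$ and three hyperbolic planes, with trivial action, makes it hyperbolic with $d\geq3$. A Hurwitz extension over a cover of $O(A)$ pulls back to one over a cover of $G$, and Lemma \ref{good}(b) applies.
\end{proof}

\subsection{A normalized Weil representation}
Fix $p$, and put $R=\Z/8p$ and $\tau=(-1)^pe^{\pi\im/p}$, so that $\tau^2=\zeta$. Consider triples $(V,\Omega,\kappa)$, where $V$ is a free $R$-module of rank $n$, the form $\Omega$ is alternating, and $\kappa:V\to\F_2$ satisfies $\kappa(v+w)=\kappa(v)+\kappa(w)+\Omega(v,w)$. Let $\He(V)$ be the algebra generated by symbols $E(v)$, $v\in V$, subject to
\begin{equation}\label{heis}
E(v)E(w)=\tau^{\Omega(v,w)}E(v+w),\qquad E(pv)=1.
\end{equation}
It has dimension $p^n$. Given a basis $e_i$ of $V$, it is also presented by the relations $E(e_i)^p=1$ and $E(e_j)E(e_i)=\zeta^{\Omega(e_j,e_i)}E(e_i)E(e_j)$. An isometry $T$ induces an algebra map $T_*:E(v)\mapsto E(Tv)$.

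Call $V$ \emph{regular} if $\Omega$ is non-degenerate and $\kappa$ has Arf invariant $0$. In that case $\He(V)$ is a matrix algebra. We write $\Aut(V)$ for the group preserving $\Omega$ and $\kappa$. The next lemma is a form of the transformation law of theta functions (cf.\ \cite{Mu}). We include a proof because the level and the normalization must be independent of the rank.

\begin{lemma}\label{weil}
For regular $V$ there are homomorphisms $W:\Aut(V)\to\He(V)^\times$ such that conjugation by $W(T)$ is $T_*$. They are compatible with isomorphisms of triples, and $W(T\oplus1)=W(T)$ in $\He(V\oplus V')$ for regular $V'$.
\end{lemma}

\begin{proof}
Every regular triple is isomorphic to a standard one: $R^{2m}$ with $\Omega((a,b),(a',b'))=a\cdot b'-a'\cdot b$ and $\kappa(a,b)=a\cdot b$. It suffices to treat these. The transported $W$ is independent of the chosen isomorphism, because $T'_*W(T)=W(T'TT'^{-1})$.

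The Weyl operators $D(a,b)f(x)=e^{\pi\im a\cdot b+2\pi\im b\cdot x}f(x+a)$ on tempered distributions on $\R^m$ satisfy $D(v)D(w)=e^{\pi\im\Omega(v,w)}D(v+w)$. Each $T\in Sp_{2m}(\R)$ has a metaplectic operator $M_T$, unique up to a scalar, with $M_TD(v)M_T^{-1}=D(Tv)$ \cite[Chapter 4]{Fo}. For $k\in\{1,p\}$ and $v\in\Z^{2m}$ put
$$E_k(v)=(-1)^{k\kappa(v)}D(v/\sqrt k),$$
and let $\mS_k$ be the space of distributions fixed by all $E_k(kv)$. We have $E_k(ka,kb)f(x)=e^{2\pi\im\sqrt k\,b\cdot x}f(x+\sqrt k\,a)$. So $\mS_k$ consists of the $\sqrt k\,\Z^m$-periodic sums of point masses on $k^{-1/2}\Z^m$, and it has dimension $k^m$. The $E_p(v)$ satisfy (\ref{heis}) on $\mS_p$, and this identifies $\He(V)$ with $\End(\mS_p)$.

If $T\in Sp_{2m}(\Z)$ preserves $\kappa$, then $M_T$ preserves $\mS_1$ and $\mS_p$. Normalize $M_T$ to be the identity on the line $\mS_1$, and let $W(T)$ be its restriction to $\mS_p$. Then $W$ is a homomorphism, $W(T)$ implements $T_*$, and $W(T\oplus1)=W(T)\ot1$.

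As $Sp_{2m}(\Z)\to Sp_{2m}(R)$ is onto, it remains to show that $W$ kills the congruence subgroup of level $8p$. By stabilizing we may assume $m\geq2$. By Mennicke's theorem \cite{Me}, this subgroup is generated by the maps $T:w\mapsto w+8p\,\Omega(w,v)v$ with $v\in\Z^{2m}$ primitive. After conjugating by a metaplectic operator, $D(tv)$ is multiplication by $e^{2\pi\im tx_1}$, and $T$ is implemented by multiplication by $e^{-8p\pi\im x_1^2}$. The space $\mS_k$ is annihilated by $D(2\sqrt k\,v)-1=e^{4\pi\im\sqrt k\,x_1}-1$. This function has simple zeros, at $x_1\in\Z/(2\sqrt k)$, and $e^{-8p\pi\im x_1^2}=1$ at all of them. So the operator is the identity on both $\mS_1$ and $\mS_p$, and $W(T)=1$.
\end{proof}

\subsection{Twisted group algebras}
Let $A=\F_p^{2d}$ be hyperbolic with $d\geq3$, and let $\D$ be a strict extension over a cover $G$ of $O(A)$. Put $L=R^{2d}$. If $a\in L$ and $N(a)$ is a unit, the \emph{reflection} $t_a(y)=y-(a,y)N(a)^{-1}a$ acts on $L$ and on $A=L/pL$. Every reflection of $A$ arises in this way. Choose a finite $G$-stable set $\X$ of objects representing all simple objects whose degree acts on $A$ as a reflection.

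The category $\D_e$ is equivalent to $\Vect_A$ with trivial associator and braiding $\zeta^{B(x,y)}$. So $\Delta=\bigoplus_x\delta_x$ has an associative multiplication $\mu$, with components $\delta_x\ot\delta_y\cong\delta_{x+y}$, satisfying $\mu\circ c_{\delta_x,\delta_y}=\zeta^{B(x,y)}\mu$. For homogeneous $X$ consider the $A$-graded algebra of right module maps
$$\A(X)=\End_\Delta(X\ot\Delta)=\bigoplus_{x\in A}\Hom(X,X\ot\delta_x).$$
Its component of degree $0$ is $\End(X)$. Since $X^*\ot X\in\D_e$, we have $\dim\A(X)=\FPdim(X)^2$.

We embed $\A(Y)$ in $\A(X\ot Y)$ by $h\mapsto\id\ot h$. We embed $\A(X)$ by sending $f\in\A(X)_x$ to $(\id\ot c_{\delta_x,Y})(f\ot\id)$. By the hexagon axioms and naturality, these are algebra maps, they are compatible with iterated tensor products, and
\begin{equation}\label{commute}
hf=\zeta^{B(x,y)}fh\qquad\text{for }f\in\A(X)_x,\ h\in\A(Y)_y.
\end{equation}

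If $X\in\D_g$ is simple, then $X\ot\delta_x\cong X$ exactly when $x\in(1-g)A$. One direction follows from $X\ot\delta_y\cong\delta_{gy}\ot X\cong X\ot\delta_{gy}$. For the other, let $gy=y$ and fix an isomorphism $g(\delta_y)\cong\delta_y$. The double braiding of $\delta_y$ with $X$ is then a scalar, which is multiplied by $\langle x,y\rangle$ when $X$ is replaced by $X\ot\delta_x$. So $X\ot\delta_x\cong X$ forces $x\in\ker(1-g)^\perp=(1-g)A$. In particular, if $g$ acts as $t_a$, then $\A(X)$ has one-dimensional components in the degrees $\F_pa$ and no others. Thus $\FPdim(X)^2=p$.

Let $S$ be the finite set of quadruples $(X,a,\gamma,\kappa)$ in which
\begin{itemize}
\item $X\in\X$, and $a\in L$ is a vector with $N(a)$ a unit such that $\deg X$ acts on $A$ as $t_a$;
\item $\gamma\in\A(X)$ has degree $a\bmod p$ and satisfies $\gamma^p=1$;
\item $\kappa\in\F_2$.
\end{itemize}
Every $X\in\X$ occurs in such a quadruple. For a word $\bx\in S^n$ put $X(\bx)=X_1\ot\cdots\ot X_n$. Let $V(\bx)$ be the triple with basis $e_1,\ldots,e_n$ and
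$$\Omega(e_j,e_i)=B(a_i,a_j)\quad(i<j),\qquad\kappa(e_i)=\kappa_i.$$
Let $\pi:V(\bx)\to L$ be the linear map $e_i\mapsto a_i$.

\begin{lemma}\label{algebra}
The assignment $E(e_i)\mapsto\gamma_i$ defines an isomorphism $\iota_\bx:\He(V(\bx))\to\A(X(\bx))$.
\end{lemma}

\begin{proof}
It defines a homomorphism by (\ref{commute}), and both algebras have dimension $p^n$. As in \cite{R}, we obtain injectivity from a trace. The category $\D$ is weakly integral, hence spherical. Consider the functional on $\A(X(\bx))$ that takes the trace of the component of degree $0$. It is non-zero on $1$. It vanishes on $\gamma_i^{k_i}\cdots\gamma_n^{k_n}$ when $p\nmid k_i$, because closing the $i$th strand on the left produces a morphism $\one\to\delta_{k_ia_i}$. So the $p^n$ monomials are linearly independent.
\end{proof}

Suppose that $x_i=(X,a,\gamma,\kappa)$ and $x_{i+1}=(Y,b,\eta,\nu)$, with $g=\deg X$ and $k=(a,b)/N(a)$. Let $U(\sigma_i,\bx)=\id\ot c_{X,Y}\ot\id$, and let $U(\sigma_i,\bx)_*$ be the induced isomorphism of the algebras $\A$. Let $T(\sigma_i,\bx)$ be the linear map
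\begin{equation}\label{mutation}
e_i\mapsto e_{i+1},\qquad e_{i+1}\mapsto e_i+ke_{i+1},\qquad e_j\mapsto e_j\quad(j\ne i,i+1).
\end{equation}
This is the Picard-Lefschetz mutation of bases, a twisted Burau matrix in the sense of \cite{Lo}.

\begin{lemma}\label{colors}
There is a rack structure on $S$ for which these maps compose to isomorphisms
$$U(\beta,\bx):X(\bx)\to X(\beta\bx),\qquad T(\beta,\bx):V(\bx)\to V(\beta\bx)$$
of objects and of triples, depending only on $\bx$ and the braid $\beta$, such that
\begin{equation}\label{intertwine}
U(\beta,\bx)_*\circ\iota_\bx=\iota_{\beta\bx}\circ T(\beta,\bx)_*.
\end{equation}
For deep $\beta$ we have $\beta\bx=\bx$ and $T(\beta,\bx)=1$.
\end{lemma}

\begin{proof}
First take $n=2$. We will set
$$(X,a,\gamma,\kappa)\tri(Y,b,\eta,\nu)=(g(Y),\,b-ka,\,\eta',\,\nu').$$
Then $\pi T=\pi$, and
$$\Omega(Te_2,Te_1)=-B(b-ka,a)=B(a,b)=\Omega(e_2,e_1).$$
Let $\nu'$ be the value of the quadratic function of $V(\bx)$ on $e_2-ke_1$. Then $T$ is an isomorphism of triples.

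By naturality of $c$ in its first variable, $U_*$ carries $\gamma$ on the first factor to $\gamma$ on the second. By naturality in the second variable,
$$U_*(\eta)=(\id\ot c_{X,\delta_b}^{-1})(g(\eta)\ot\id).$$
Identify $g(\delta_b)$ with $\delta_{b-ka}$. Then $c_{X,\delta_b}^{-1}$ and $(\id\ot\mu)(\gamma^k\ot\id)c_{\delta_{b-ka},X}$ are isomorphisms between the same two simple objects, so they are proportional. Thus $U_*(\eta)$ is a multiple of $\gamma^kg(\eta)$. It follows that
$$\eta':=U_*\iota_\bx E(e_2-ke_1)$$
lies in $\A(g(Y))$, has degree $b-ka$, and satisfies $\eta'^p=1$. This defines $\tri$. Equation (\ref{intertwine}) holds for $\sigma_1$, since it holds on the generators $E(e_1)$ and $E(e_2-ke_1)$. The construction can be reversed, so $y\mapsto x\tri y$ is bijective.

For any $n$, the map $T(\sigma_i,\bx)$ preserves $\Omega$ because $\pi T=\pi$. Also $U(\sigma_i,\bx)_*$ fixes $\gamma_j$ for $j\ne i,i+1$, by naturality. So (\ref{intertwine}) holds for each $\sigma_i$.

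The objects $X_i$, the vectors $a_i$ and the maps $U$ satisfy the braid relations. So do the maps $T$. Indeed, $T^{-1}$ carries the new basis to $(\ldots,t_{e_i}e_{i+1},e_i,\ldots)$, where the reflection is taken for the form $N\circ\pi$ on $V(\bx)$, and the vectors whose norm is a unit form a rack under $e\tri e'=t_ee'$. The remaining entries of the colors are determined by $T$ and $U$, through (\ref{intertwine}) and the invariance of the quadratic function. So they satisfy the braid relations too, and $S$ is a rack.

Finally, extend $N$ to $L\oplus R$ through the projection to $L$, and consider the finite rack of vectors whose norm is a unit. For a linear form $\ell$ on $V(\bx)$, the braid $\beta$ carries the word $((\pi e_i,\ell e_i))_i$ to $((\pi T^{-1}e_i,\ell T^{-1}e_i))_i$. If $\beta$ is deep, then $\ell T^{-1}=\ell$ for all $\ell$, so $T=1$.
\end{proof}

\begin{lemma}\label{hyperbolic}
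The category $\D$ is Hurwitz.
\end{lemma}

\begin{proof}
Call a word $\bx$ \emph{regular} if $V(\bx)$ is. We first show that every word is a prefix of a regular word. Let $v=\sum k_ie_i$ lie in the radical of $\Omega$. Put $y_i=\sum_{j\leq i}k_ja_j$, and define $u\in L$ by $(\cdot,u)=B(\cdot,y_n)$. Then
$$0=\Omega(e_i,v)=B(y_{i-1},a_i)-B(a_i,y_n-y_i)=(y_{i-1}-u,a_i)+k_iN(a_i),$$
so $y_i-u=t_{a_i}(y_{i-1}-u)$. If $t_{a_n}\cdots t_{a_1}=1$, this gives $y_n=0$, then $u=0$, and then $v=0$. Hence any word followed by its reverse has non-degenerate $\Omega$. Now append two more colors with a common vector $a$. This adds a non-degenerate plane as an orthogonal summand. Varying the entries $\kappa$ of the two colors changes the quadratic function on that plane by an arbitrary linear form. So we can make the total Arf invariant $0$.

Let $(\beta,\bx)$ be a loop with $\bx$ regular. By (\ref{intertwine}), the elements $U(\beta,\bx)$ and $\iota_\bx W(T(\beta,\bx))$ induce the same automorphism of the matrix algebra $\A(X(\bx))$. So there is a scalar $\ep(\beta,\bx)$ with
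\begin{equation}\label{ratio}
U(\beta,\bx)=\ep(\beta,\bx)\,\iota_\bx W(T(\beta,\bx)).
\end{equation}
By Lemma \ref{weil} and (\ref{intertwine}), $\ep$ satisfies (L1) and (L2) on regular words. If $\bx$ and $\bx\by$ are both regular, then $V(\bx\by)=V(\bx)\oplus V(\bx)^\perp$. The isometry $T(\beta\ot1,\bx\by)$ is the identity modulo $V(\bx)$, so it equals $T(\beta,\bx)\oplus1$. Thus (L3) holds in this case.

For an arbitrary loop put $\ep(\beta,\bx)=\ep(\beta\ot1,\bx\by)$, where $\bx\by$ is regular. To compare this with another regular word $\bx\by'$, choose a regular word $\bx\by\by'\bw$. Passing $\by$ under $\by'$ carries it to a word beginning with $\bx\by'$, by a braid that commutes with $\beta\ot1$. So the two values agree. Properties (L1)--(L3) now follow for all loops.

Next we check that the values of $\ep$ are roots of unity, using a fiber power as in \cite{LiR1}. Choose $r,s\in\F_p$ with $r^2+s^2=-1$. Then $\{(x,y,rx+sy,ry-sx)\}$ is an invariant Lagrangian subgroup of $A^{\oplus4}$. By Lemma \ref{good}(a) we have $\beta_\D^{\boxtimes4}=\id$ for deep $\beta$, so $\beta_\D$ is a scalar fourth root of unity on each $X(\bx)$. Since the kernel of a finite Hurwitz action has finite index, $U(\beta,\bx)$ has finite order for every loop. So does $W(T(\beta,\bx))$, and hence so does $\ep(\beta,\bx)$.

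Thus $\ep$ is a local character of $S$. By Lemmas \ref{local} and \ref{colors}, a deep braid has $\ep(\beta,\bx)=1$ and $T(\beta,\bx)=1$ for all $\bx$. Applying (\ref{ratio}) to a regular word $\bx\by$ gives $U(\beta,\bx)=\id$. That is, $\beta_\D=\id$ whenever all $X_i$ lie in $\X$.

Since $d\geq3$, reflections generate $O(A)$ \cite{Di}, so the degrees of the objects of $\X$ generate $G$. The fusion subcategory generated by $\X$ contains a whole component $\D_g$, hence contains $\D_e$, and so equals $\D$. Therefore there is a $k$ such that every simple object is a summand of a product of at most $k$ objects of $\X$. On such products $\beta$ acts through a cable, and cables of deep braids are deep (Section \ref{racks}). By naturality, $\beta_\D=\id$ on all homogeneous objects.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{reduce} and \ref{hyperbolic}, every extension of a metric group is Hurwitz. The braiding embeds $\CC$ in its center, which has the form $\D^G$ by (F1). By (\ref{equiv}), deep braids act trivially in $\CC$. Lemma \ref{magnus} replaces the finite rack by a finite group.
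\end{proof}

\section{The Quaternionic Representation}\label{quat}

Let $\phi_n$ be the representation of $\B_n$ in $\mH_n(3,6)$, and let $q=e^{2\pi\im/6}$. The algebra $Q_n$ of \cite{R} has generators $u_i,v_i$ for $1\leq i<n$, each with square $-1$. The generators $u_i$ and $v_j$ anticommute when $|i-j|\leq1$, and all other pairs commute. By \cite[Section 3]{R}, $\mH_n(3,6)$ embeds in $Q_n$, with
$$\phi_n(\sigma_i)=s_i=\frac{-1}{2q}(1+u_i+v_i+u_iv_i),\qquad(s_i-q)(s_i+1)=0.$$

Write $\F_4=\{0,1,\om,\om^2\}$, and let $\mT$ be the rack $\F_4$ with $x\tri y=\om^2x+\om y$. It is isomorphic to a conjugacy class of $3$-cycles in $\mathfrak A_4$. Let $GU_m(2)$ be the unitary group of $\F_4^m$.

\begin{theorem}\label{quatthm}
For $n\geq2$, the kernel of $\phi_n$ consists of the braids in $\B_n[\mT]$ with even exponent sum. Moreover $\phi_n(\B_n)\cong\Z/2\times K_n$, where
$$K_n=\B_n/\B_n[\mT]\cong\begin{cases}GU_{n-1}(2)&\text{if }3\nmid n,\\ 2^{1+2(n-2)}\rtimes GU_{n-2}(2)&\text{if }3\mid n.\end{cases}$$
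The second group is the stabilizer of a non-zero isotropic vector in $GU_n(2)$.
\end{theorem}

\begin{proof}
Fix $l>n$ with $3\nmid l$. Let $V=\F_4^{l-1}$, with the Hermitian form given by $h(e_i,e_j)=1$ for $|i-j|\leq1$ and $0$ otherwise. Let $V_m$ be the span of $e_1,\ldots,e_{m-1}$. The Gram determinants satisfy the Fibonacci recursion modulo $2$, so $V_m$ is non-degenerate exactly when $3\nmid m$.

Identify the monomials of $Q_l$, up to sign, with $V$ by $u_i\mapsto e_i$ and $v_i\mapsto\om e_i$. Two monomials commute exactly when their product under $h$ lies in $\F_2$. Hence $Q_l$ is a matrix algebra. The formulas
$$s_1^{-1}u_1s_1=u_1v_1,\quad s_1^{-1}v_1s_1=u_1,\quad s_1^{-1}u_2s_1=u_2v_1,\quad s_1^{-1}v_2s_1=\pm u_1v_1v_2$$
of \cite{R} show that $x\mapsto s_ixs_i^{-1}$ induces on $V$ the unitary reflection $r_i(x)=x+\om^2h(x,e_i)e_i$, which has determinant $\om$. The group $\langle r_1,\ldots,r_{n-1}\rangle$ fixes $e_j$ for $j>n$, so it acts faithfully on $V_{n+1}$. Substitution shows that the bijection
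$$V_{n+1}\to\mT^n,\qquad\sum c_ie_i\mapsto\bigl(\om^i(c_{i-1}+\om^2c_i)\bigr)_{1\leq i\leq n}\qquad(c_0=0)$$
carries $r_i$ to the Hurwitz action of $\sigma_i$. Thus $K_n=\langle r_1,\ldots,r_{n-1}\rangle$, and $\ker\phi_n\subset\B_n[\mT]$.

The automorphism $\rho:u_i\mapsto v_i\mapsto u_iv_i$ of $Q_l$ has order $3$, fixes each $s_i$, and acts on $V$ as $\om$. Let $\beta\in\B_n[\mT]$ have exponent sum $k$. Then $3\mid k$, by taking determinants on $V$. Conjugation by $\phi_n(\beta)$ multiplies the monomials by a character of $V$. This character is invariant under $\om$ and so is trivial. Hence $\phi_n(\beta)$ is a scalar.

To compute the scalar, write $\rho$ as conjugation by a matrix $J$ with $J^3=1$. The trace of $\rho$ on $Q_l$ is $1$, so $|\tr J|^2=1$. It follows that $J$ has eigenspaces $E',E''$ with $\dim E'=\dim E''+1$. On the centralizer of $J$, the character $\chi(g)=\det(g|_{E'})/\det(g|_{E''})$ sends each scalar to itself. The elements $-s_i$ have order $3$ and are conjugate in this centralizer. Therefore
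$$(-1)^k\phi_n(\beta)=\chi\bigl((-1)^k\phi_n(\beta)\bigr)=\chi(-s_1)^k=1.$$
This gives the kernel. Since $\sigma_1^3\in\B_n[\mT]$, the image is $\Z/2\times K_n$.

Let $P_m\subset GU(V)$ be the pointwise stabilizer of $V_m^\perp$, so that $K_m\subset P_m$. If $3\nmid m$, then $P_m=GU(V_m)$. If $3\mid m$, then $V_m=V_{m-1}\oplus\F_4z$ with $z$ in the radical. In this case $P_m$ is the stabilizer of $z$ in $GU(V_{m-1}\oplus H)$, where $H\subset V_{m-1}^\perp$ is a hyperbolic plane containing $z$. So $P_m=Y\rtimes GU(V_{m-1})$, where $Y$ is extraspecial and $Y/Z(Y)\cong V_{m-1}$ is an irreducible module. It remains to prove that $K_m=P_m$, which is clear for $m=2$.

Assume $K_m=P_m$. We claim that $K_{m+1}$ contains the reflections in every $v\in V_{m+1}$ of norm $1$. This is clear if $v\in V_m$, so we may scale $v$ to lie in $e_m+V_m$. If $v\notin V_m^\perp$, Witt's theorem gives an element of $P_m$ carrying $e_m$ to $v$. If $v\in V_m^\perp$, then $r_mv=v+\om^2e_m\notin V_m^\perp$, and the previous case applies to $r_mv$. This proves the claim.

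If $3\nmid m+1$, then $m\neq2$, so $GU_m(2)$ is generated by its reflections \cite{Di} and $K_{m+1}=P_{m+1}$. If $3\mid m+1$, then $K_{m+1}$ contains $GU(V_m)$. It is not contained in $Z(Y)\times GU(V_m)$, because $r_m$ does not preserve $V_m$. By irreducibility it contains $Y$, and again $K_{m+1}=P_{m+1}$.
\end{proof}

\begin{remark}
The groups on the right in Theorem \ref{quatthm} were found as quotients of $\B_n$ by Assion \cite{As}; see also \cite[Section 2]{CM}. A relation between $\phi_n(\B_n)$ and the unitary groups was predicted in \cite{LR} and \cite{R}. The theorem makes it exact, including the scalars and the case $3\mid n$.
\end{remark}

\section{Concluding Remarks and Questions}\label{disc}

\subsection{Link Invariants}
By Theorem \ref{main}, the invariant that a weakly group-theoretical ribbon category assigns to the closure of $\beta\in\B_n$ depends only on the permutation of $\Gamma^n$ induced by $\beta$. This gives one precise meaning to the expectation, discussed in \cite{R}, that such invariants are classical.

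One cannot replace the braid by the group of its closure. If $\ell$ is an odd prime not dividing $|\Gamma|$, then every homomorphism to $\Gamma$ from the group $\langle x,y\mid x^2=y^\ell\rangle$ of the $(2,\ell)$ torus knot has abelian image, just as for the unknot. Yet for $\ell\equiv\pm3\pmod8$ the two knots have different Arf invariants, so an Ising category distinguishes them.

\subsection{Fusion Categories and Surfaces}
We have assumed that $\CC$ is weakly group-theoretical, and we prove nothing under weak integrality alone. Whether the two conditions agree was asked in \cite{ENO2}. Some integrality hypothesis is needed, since a modular category satisfying the conclusion of Theorem \ref{main} is weakly integral by \cite{ABCPT,LiR2}. Also, our proof gives no bound on the order of $\Gamma$.

\begin{question}
Can $\Gamma$ be chosen so that every prime dividing $|\Gamma|$ divides $2\FPdim(\CC)$? Can it be chosen solvable when $\CC$ is solvable?
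\end{question}

Lemma \ref{local} uses racks in an essential way, and we do not have a version of it in positive genus. In view of \cite{LiR1} it is natural to ask:

\begin{question}
Let $\CC$ be a weakly group-theoretical modular category. Is there one finite group $\Gamma$ such that, for every surface $\Sigma$ with one boundary component, the projective representations of the mapping class group of $\Sigma$ obtained from $\CC$ factor through its action on $\Hom(\pi_1\Sigma,\Gamma)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AG} N. Andruskiewitsch and M. Gra\~na, From racks to pointed Hopf algebras, \emph{Adv. Math.} 178 (2003).

\bibitem{ABCPT} J. Asher, J. Berean-Dutcher, C. Cordova, J. Parra-Martinez and R. Tuddenham, Property F implies weak integrality for non-degenerate pivotal braided fusion categories, arXiv:2611.12836.

\bibitem{As} J. Assion, Einige endliche Faktorgruppen der Zopfgruppen, \emph{Math. Z.} 163 (1978).

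\bibitem{CM} M. Cabanes and I. Marin, On ternary quotients of cubic Hecke algebras, arXiv:1010.1465.

\bibitem{DDH} S. Diaz, R. Donagi and D. Harbater, Every curve is a Hurwitz space, \emph{Duke Math. J.} 59 (1989).

\bibitem{Di} J. Dieudonn\'e, \emph{La g\'eom\'etrie des groupes classiques}, 3rd ed., Springer, 1971.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem{ENO1} P. Etingof, D. Nikshych and V. Ostrik, Fusion categories and homotopy theory, \emph{Quantum Topol.} 1 (2010).

\bibitem{ENO2} P. Etingof, D. Nikshych and V. Ostrik, Weakly group-theoretical and solvable fusion categories, \emph{Adv. Math.} 226 (2011).

\bibitem{ERW} P. Etingof, E. C. Rowell and S. Witherspoon, Braid group representations from twisted quantum doubles of finite groups, \emph{Pacific J. Math.} 234 (2008).

\bibitem{FRS} R. Fenn, C. Rourke and B. Sanderson, The rack space, \emph{Trans. Amer. Math. Soc.} 359 (2007).

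\bibitem{Fo} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton Univ. Press, 1989.

\bibitem{Ga} C. Galindo, Coherence for monoidal $G$-categories and braided $G$-crossed categories, \emph{J. Algebra} 487 (2017).

\bibitem{GJ} D. M. Goldschmidt and V. F. R. Jones, Metaplectic link invariants, \emph{Geom. Dedicata} 31 (1989).

\bibitem{GN} J. Green and D. Nikshych, On the braid group representations coming from weakly group-theoretical fusion categories, \emph{J. Algebra Appl.} 20 (2021); numbering as in arXiv:1911.02633.

\bibitem{J} V. F. R. Jones, Braid groups, Hecke algebras and type $\mathrm{II}_1$ factors, in \emph{Geometric methods in operator algebras (Kyoto, 1983)}, Longman, 1986.

\bibitem{LR} M. J. Larsen and E. C. Rowell, Unitary braid representations with finite image, \emph{Algebr. Geom. Topol.} 8 (2008).

\bibitem{LiR1} E. Li and Y. Ruan, Generalized property F for weakly group-theoretical modular fusion categories, arXiv:2610.05177.

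\bibitem{LiR2} E. Li and Y. Ruan, Property F and weak integrality of braided fusion categories, arXiv:2611.06505.

\bibitem{Lo} D. D. Long, Constructing representations of braid groups, \emph{Comm. Anal. Geom.} 2 (1994).

\bibitem{Mc} D. B. McReynolds, The congruence subgroup problem for pure braid groups: Thurston's proof, \emph{New York J. Math.} 18 (2012).

\bibitem{Me} J. Mennicke, Zur Theorie der Siegelschen Modulgruppe, \emph{Math. Ann.} 159 (1965).

\bibitem{Mu} D. Mumford, with M. Nori and P. Norman, \emph{Tata lectures on theta III}, Birkh\"auser, 1991.

\bibitem{NR} D. Naidu and E. C. Rowell, A finiteness property for braided fusion categories, \emph{Algebr. Represent. Theory} 14 (2011).

\bibitem{Na} S. Natale, The core of a weakly group-theoretical braided fusion category, \emph{Internat. J. Math.} 29 (2018).

\bibitem{NS} S.-H. Ng and P. Schauenburg, Congruence subgroups and generalized Frobenius-Schur indicators, \emph{Comm. Math. Phys.} 300 (2010).

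\bibitem{RiW} J. Ricci and Z. Wang, Congruence subgroups from representations of the three-strand braid group, arXiv:1611.05103.

\bibitem{R} E. C. Rowell, A quaternionic braid representation (after Goldschmidt and Jones), \emph{Quantum Topol.} 2 (2011), 173--182.

\bibitem{RW} E. C. Rowell and H. Wenzl, $SO(N)_2$ braid group representations are Gaussian, \emph{Quantum Topol.} 8 (2017).

\end{thebibliography}

\end{document}
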